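# Stability Theory of Chiral Active Model B: Threshold Bounds and Growth Laws for Chiral Fingering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We develop an analytical theory of the chiral fingering instability that Blom and Thiele found numerically in the continuum mean-field limit of the chiral Ising model (arXiv:2607.27305). For isotropic couplings and every subcritical temperature, we prove that the critical rotational bias of a flat interface obeys $1\le m_{\rm b}^2\delta_{\rm c}\le100$, where $m_{\rm b}<1$ is the bulk magnetization. Flat interfaces are therefore linearly stable in the entire microscopic range $|\delta|\le1$, however strong the coupling. The same holds for the shape modes of sufficiently large droplets, and every droplet has $\delta_{\rm c}>1/10$. Conversely, we prove that every droplet becomes unstable at strong driving, and we derive asymptotic laws for the growth rate, number and rotation of the fingers. For anisotropic couplings the threshold vanishes: any nonzero bias destabilizes half of all interface orientations.

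## 1 Introduction

In chiral active matter, the handedness of the constituents often shows most clearly at boundaries [1]. Spinner materials carry unidirectional edge currents [2], and the free surface of a chiral colloidal fluid supports odd flows [3]. Whether such currents leave an interface intact is a basic question for chiral phase separation.

Several recent theories address it. Langford and Omar found odd surface flows that generate traveling waves, while stability remains governed by the capillary tension [4]. Bureković et al. obtained traveling capillary waves and the breakup of elongated droplets from a chiral current that is quadratic in the order parameter [5]. Related currents have been derived for chiral active Brownian particles [6] and studied in active networks [7]. Wang, Pietzonka and Jülicher introduced an Ising model with biased $2\times2$ block rotations. They showed in a thin-interface approximation that an orientation-dependent edge current stabilizes some interface orientations and destabilizes others [8].

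Blom and Thiele derived a continuum mean-field (MF) equation for this lattice model and discovered numerically that its circular droplets can develop rotating fingers [9]. For coupling $J=0.4$ and radius $10$, the onset lies between $\delta=5.6$ and $\delta=6.6$. However, $(1+\delta)/2$ is a probability, so only $|\delta|\le1$ has a microscopic meaning. The larger values were motivated by the argument that the chiral current scales with $J\delta$, so that a larger $J$ could replace a larger $\delta$. This leaves open whether fingering occurs at an admissible bias, whether it requires curvature, and what selects the number of fingers.

We address these questions for the full diffuse interface. Section 2 sets up the linear problem and its free-energy balance. Section 3 bounds the threshold from below. Section 4 proves that the instability exists, bounds its threshold from above and derives the strong-driving laws. Section 5 treats anisotropic couplings. The longer estimates are given in the appendices.

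## 2 The continuum model

### 2.1 Evolution equation and steady states

The equation of Ref. [9] is

$$
\tau\partial_tm=\nabla\cdot\big[M\nabla\big(f'(m)-J_x\partial_x^2m-J_y\partial_y^2m\big)\big]+J\delta\,\nabla\cdot\big[|\nabla m|^2\boldsymbol\varepsilon\nabla m\big].\tag{1}
$$

Here $M=(1-m^2)/2$, $\boldsymbol\varepsilon\nabla=(\partial_y,-\partial_x)$, $J=(J_x+J_y)/2$ and $f'(m)=\operatorname{arctanh}m-4Jm$. We assume $J>1/4$, so that $f$ has two minima $\pm m_{\rm b}$. We work in the infinite plane and set $J_x=J_y$ until Sec. 5. For a steady profile $m_0$ we write $\phi=|m_0'|$.

*Flat interface.* The profile $m_0(x)$ increases from $-m_{\rm b}$ to $m_{\rm b}$, with $m_0(0)=0$ and $J\phi^2=2[f(m_0)-f(m_{\rm b})]$.

*Droplets.* A droplet is a smooth radial solution of

$$
\nabla^2m_0=h(m_0),\qquad h(m)\equiv[f'(m)-\mu_*]/J,\tag{2}
$$

with $m_0'<0$ for $r>0$. It decreases from $m_{\rm c}=m_0(0)$ to a value $m_\infty$ with $f''(m_\infty)>0$. Droplets of the other phase follow from $m\to-m$. With $U(m)=\int_{m_\infty}^mh$, Eq. (2) integrates to

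$$
\tfrac12\phi^2(r)=U(m_0(r))+\int_r^\infty\phi^2(s)\,\frac{ds}{s}.\tag{3}
$$

In particular $U(m_{\rm c})<0$. Hence $f-\mu_*m$ has two wells, the one at positive $m$ is deeper, and $\mu_*>0$. The middle zero $m_{\rm u}$ of $h$ is then negative, with $h>0$ on $(m_\infty,m_{\rm u})$ and $h<0$ on $(m_{\rm u},m_{\rm c}]$.

We define the droplet radius by $m_0(R)=m_{\rm u}$. The function $\phi$ vanishes linearly at the origin and decays exponentially at infinity. By large droplets we mean the limit of small supersaturation, $\mu_*\to0$.

### 2.2 Linear stability problem

We measure time in units of $\tau/J$. A perturbation $u(r,t)e^{in\theta}$ of a droplet obeys [9]

$$
\partial_tu=\hat{\mathcal L}u\equiv\nabla\cdot(M\nabla\hat Hu)-2i\delta\,\frac nr\,\phi^3\Big(\frac u\phi\Big)',\qquad\hat H\equiv-\nabla^2+\frac{f''(m_0)}J,\tag{4}
$$

where $M=M(m_0)$ and $\nabla$ also acts on the angular factor. As in Ref. [9], we consider the shape modes $n\ge2$, and we put $N^2=n^2-1$.

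For a mode $u(x,t)e^{iky}$ of the flat interface, one replaces $n$ and $N$ by $k>0$, explicit powers of $r$ by $1$, and $(0,\infty)$ by $\mathbb R$. This lets us treat both geometries together.

We call a state unstable if $\hat{\mathcal L}$ has an eigenvalue $\sigma$ with $\operatorname{Re}\sigma>0$ for one of these modes. The threshold $\delta_{\rm c}$ is the infimum of the values of $|\delta|$ for which this happens. Complex conjugation reverses the sign of $\delta$ in Eq. (4), so we take $\delta\ge0$ in Secs. 2–4. The $L^2$ norm is $\|\cdot\|$, and $\|\cdot\|_j$ is the Sobolev norm of order $j$.

### 2.3 Free-energy balance

Differentiating Eq. (2) gives $\hat H\phi=N^2\phi/r^2$. We use the standard ground-state substitution

$$
\psi=u/\phi,\qquad w=r\phi^2\psi',\qquad\nu=\hat Hu,
$$

in terms of which

$$
r\phi\nu=-w'+N^2\phi^2\psi/r.\tag{5}
$$

Up to constant factors, the second variation of the free energy and its passive dissipation are

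$$
E=\langle u,\hat Hu\rangle=\int\phi^2\Big(|\psi'|^2+\frac{N^2}{r^2}|\psi|^2\Big)r\,dr,\qquad D=\int M\Big(|\nu'|^2+\frac{n^2}{r^2}|\nu|^2\Big)r\,dr.\tag{6}
$$

Since $E>0$ and $f''>0$ at infinity, $\hat H$ has a positive lower bound. Thus $E$ is equivalent to $\|u\|_1^2$, and $D+E$ is equivalent to $\|u\|_3^2$. The constants are uniform for $n\ge2$, and for $k$ bounded away from zero.

Equation (4) gives $\langle\hat Hu,\hat{\mathcal L}u\rangle=S+iK$ with the real quadratic forms

$$
S=-D+2\delta n\operatorname{Im}Z,\qquad K=-2\delta n\operatorname{Re}Z,\qquad Z\equiv\int\bar\nu\,\phi\,w\,\frac{dr}r.\tag{7}
$$

Hence $dE/dt=2S$, and an eigenfunction satisfies $\sigma=(S+iK)/E$. Inserting Eq. (5) into $\operatorname{Re}Z$ and integrating by parts, we find

$$
K=2\delta n\int\Big[|\phi u'-\phi'u|^2+N^2\Big(\frac{\phi^2}r\Big)'|u|^2\Big]\frac{dr}r,\qquad K_{\rm flat}=4\delta k^3\int\phi\phi'|u|^2dx.\tag{8}
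$$

The first term comes from $-\int(|w|^2)'dr/(2r^2)$ and is absent in the flat case.

Thus $K$ is bounded relative to $E$: in the free-energy scalar product, $\hat{\mathcal L}$ is self-adjoint up to a bounded term.

## 3 Stability at weak driving

### 3.1 A sufficient criterion

We first express $\operatorname{Im}Z$ through $\nu$ alone. Let $u_-$ and $u_+$ be the solutions of $\hat Hu=0$ that vanish at the left and right end of the coordinate range, respectively. They can be chosen positive because $\hat H>0$.

Set $\psi_\pm=u_\pm/\phi$ and $w_\pm=\mp r\phi^2\psi_\pm'$. By Eq. (5), and after normalizing the Wronskian,

$$
w_\pm'=\mp N^2\phi^2\psi_\pm/r,\qquad w_-\psi_++w_+\psi_-=1.\tag{9}
$$

Each $w_\pm$ vanishes at the same end as $u_\pm$. Therefore $w_-$ and $\psi_-$ are positive and increasing, while $w_+$ and $\psi_+$ are positive and decreasing.

Variation of constants gives

$$
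w(r)=-w_+(r)\int_0^r\psi_-\nu\phi\,s\,ds+w_-(r)\int_r^\infty\psi_+\nu\phi\,s\,ds.
$$

Consequently,

$$
\operatorname{Im}Z=\iint_{s<r}Q(s,r)\operatorname{Im}[\bar\nu(s)\nu(r)]\,\phi(s)\phi(r)\,ds\,dr,\tag{10}
$$

with the positive kernel

$$
Q(s,r)=\frac sr\,w_+(r)\psi_-(s)+\frac rs\,w_-(s)\psi_+(r).
$$

For complex numbers $a,b$ we have $2\operatorname{Im}(\bar ab)=\operatorname{Im}[(\bar b+\bar a)(b-a)]$. It follows that

$$
|\operatorname{Im}[\bar\nu(s)\nu(r)]|\le\tfrac12|\nu^2(r)-\nu^2(s)|\le\int_s^r|\nu||\nu'|\,dt.
$$

We insert this into Eq. (10) and use $2n|\nu||\nu'|\le t|\nu'|^2+n^2|\nu|^2/t$. The result is

$$
S\le-\int(M-\delta\,\Gamma)\Big(|\nu'|^2+\frac{n^2}{t^2}|\nu|^2\Big)t\,dt,\qquad\Gamma(t)\equiv\iint_{s<t<r}Q(s,r)\,\phi(s)\phi(r)\,ds\,dr.\tag{11}
$$

If $\delta\,\Gamma\le M$ everywhere, $E$ is a Lyapunov functional of the linear dynamics and there is no unstable eigenvalue.

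### 3.2 A kernel bound for all mode numbers

Let $P$ be the probability measure proportional to $\phi^2dr/r$. We claim that

$$
Q_0(s,r)\equiv w_+(r)\psi_-(s)+w_-(s)\psi_+(r)\le1-P([s,r]).\tag{12}
$$

To show this, define

$$
\eta(t)=N^2\int_s^r\psi_-(\min\{t,t'\})\,\psi_+(\max\{t,t'\})\,\phi^2(t')\,\frac{dt'}{t'}.
$$

By Eq. (9), the same integral taken over the whole range equals one. The symmetry between $t$ and $t'$ then gives $\int\eta\,dP=P([s,r])$.

For $s\le t\le r$, Eq. (9) and the monotonicity of $\psi_\pm$ yield

$$
\eta(t)=1-w_-(s)\psi_+(t)-w_+(r)\psi_-(t)\le1-Q_0(s,r).
$$

For $t<s$, $\eta$ is a multiple of $\psi_-$, so $\eta(t)\le\eta(s)$. Likewise $\eta(t)\le\eta(r)$ for $t>r$. The bound on $\eta$ thus holds everywhere, and averaging it over $P$ proves Eq. (12).

### 3.3 Flat interfaces

In the flat case $Q=Q_0$. We use $m=m_0(x)$ as the coordinate and put $z=m_0(t)$. Equations (11) and (12) give

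$$
\Gamma\le m_{\rm b}^2-z^2-\int T\,dP,\qquad T(m)=(m_{\rm b}+\min\{m,z\})(m_{\rm b}-\max\{m,z\}).
$$

The function $T$ is a concave tent of height $m_{\rm b}^2-z^2$. Its mean over $[-m_{\rm b},m_{\rm b}]$ is half this height. By concavity, its mean over any smaller centered interval is at least as large.

The density of $P$ with respect to $dm$ is proportional to $\phi$, which is even and decreasing in $|m|$. Hence $P$ is a mixture of uniform distributions on centered intervals, and

$$
\Gamma\le\tfrac12(m_{\rm b}^2-z^2)\le m_{\rm b}^2M.\tag{13}
$$

We conclude that, for every $J>1/4$ and every wavenumber,

$$
\boxed{\ \frac{dE}{dt}\le-2\,(1-m_{\rm b}^2\delta)\,D,\qquad\text{so that}\qquad\delta_{\rm c}\ge\frac1{m_{\rm b}^2}>1.\ }\tag{14}
$$

No microscopically admissible bias destabilizes the flat interface.

### 3.4 Droplets

For droplets, the factor $r/s$ in $Q$ must also be controlled. Appendix A establishes two bounds, both uniform in $n\ge2$:

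- Every droplet has $R>1.2$ and $\Gamma\le2M(1+4.6/R)$.
- At fixed $J$, $\Gamma\le[m_{\rm b}^2+o(1)]M$ as $\mu_*\to0$.

Equation (11) then gives

$$
\boxed{\ \delta_{\rm c}\ge\frac R{2R+9.2}>\frac1{10}\ \ \text{for every droplet},\qquad\liminf_{\mu_*\to0}\delta_{\rm c}\ge\frac1{m_{\rm b}^2}>1.\ }\tag{15}
$$

At each temperature, all sufficiently large droplets are thus stable against fingering throughout $|\delta|\le1$. Moreover, $J\delta_{\rm c}>J/10$ diverges as $J\to\infty$, whatever the droplet size. The product $J\delta$ therefore does not control the onset.

## 4 Chiral fingering instability

### 4.1 From free-energy growth to unstable eigenvalues

Because $\hat{\mathcal L}$ is not self-adjoint, a perturbation with $S>0$ might grow only transiently. Equation (8) allows us to exclude this.

Fix a mode, let $\lambda=\sup S/E$, and choose $\Lambda>\lambda$. Let $\rho$ be the Hilbert–Schmidt norm of $K$ with respect to the scalar product $\Lambda E-S$. If $\rho+\rho^2<1$, then $\hat{\mathcal L}$ has an eigenvalue with

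$$
\operatorname{Re}\sigma\ge\Lambda-\frac{\Lambda-\lambda}{1-\rho-\rho^2},\tag{16}
$$

provided the right-hand side is positive. We prove this in Appendix B by adapting Kahan's estimate for nearly Hermitian matrices [10].

If $K$ has a finite Hilbert–Schmidt norm $\kappa$ with respect to $E$ itself, then $\rho\le\kappa/(\Lambda-\lambda)$. Taking $\Lambda$ large gives a simpler criterion:

$$
\text{the state is unstable if }S(u)>\kappa E(u)\text{ for some }u.\tag{17}
$$

### 4.2 Upper bound on the threshold

We apply criterion (17) to the flat interface. In this subsection we set $y=m_0/m_{\rm b}$ and measure lengths in units of $m_{\rm b}/\phi(0)$. After rescaling time, Eq. (4) keeps its form, with $\phi=dy/dx$ and with $\delta$ replaced by $\tilde\delta=m_{\rm b}^2\delta$.

*Profile.* Write $\phi^2=F(Y)$ with $Y=y^2$. Then $F(0)=1$ and $F(1)=F'(1)=0$. By the series of $\operatorname{arctanh}$, all Taylor coefficients of $F$ of order two and higher are positive. Hence $F$ is convex, $F/(1-Y)$ decreases and $F/(1-Y)^2$ increases. For every $J$ we obtain

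$$
1-y^2\le\phi\le\sqrt{1-y^2}.\tag{18}
$$

*Hilbert–Schmidt norm.* By Eq. (8), $\kappa$ is the Hilbert–Schmidt norm of $4\tilde\delta k^3\hat H^{-1/2}\phi\phi'\hat H^{-1/2}$ on $L^2$. This operator exchanges even and odd functions. Using $\hat H\ge k^2$ on the even ones, we find

$$
\kappa^2\le32\,\tilde\delta^2k^4\int_0^\infty\phi^2\phi'^2\,G(x,x)\,dx,
$$

where $G$ is the Dirichlet Green function of $\hat H$ on the half-line.

The value $G(x,x)$ is the supremum of $|u(x)|^2/E$ over functions on the half-line with $u(0)=0$. The Cauchy–Schwarz inequality and the monotonicity of $F/(1-Y)$ therefore give

$$
\phi\,G(x,x)\le\phi^3\int_0^y\frac{dy_1}{\phi^3(y_1)}\le(1-y^2)^{3/2}\int_0^y\frac{dy_1}{(1-y_1^2)^{3/2}}=y(1-y^2).
$$

Furthermore, $\phi'=yF'(Y)$, convexity gives $Y|F'|\le1-F$, and Eq. (18) gives $1-Y\le\sqrt F$. Thus

$$
\int_0^\infty\phi^2\phi'^2G\,dx\le\frac12\int_0^1F'^2\,Y(1-Y)\,dY\le\frac12\int_0^1(1-F)\sqrt F\,dF=\frac2{15},
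$$

and

$$
\kappa\le\frac8{\sqrt{15}}\,\tilde\delta k^2.\tag{19}
$$

*Trial perturbation.* We choose

$$
k=\tfrac15,\qquad W=(1-y^2)^2(1+2iy),\qquad\nu=-W_y,\qquad u=\hat H^{-1}\nu.
$$

Since $\phi\nu=-W'$, an integration by parts gives $E=\int\bar W\psi'dx$. The Cauchy–Schwarz inequality and Eq. (18) imply

$$
E\le\int_{-1}^1\frac{|W|^2}{\phi^3}dy\le\int_{-1}^1(1-y^2)(1+4y^2)\,dy=\frac{12}5.
$$

Using $M\le1/2$ and Eq. (18) again,

$$
D\le\frac12\int_{-1}^1\Big[\sqrt{1-y^2}\,|W_{yy}|^2+\frac{k^2|W_y|^2}{1-y^2}\Big]dy=\frac{39\pi}4+\frac{544}{105}k^2<30.84.
$$

Equation (5) reads $w'=W'+k^2\phi u$, so that

$$
Z=\int\bar Ww'\,dx=\int_{-1}^1\bar WW_y\,dy+k^2\int\bar W\phi u\,dx.
$$

The first integral has imaginary part $512/315$. In the second we use $k\|u\|\le\sqrt E$ and $\|\phi W\|^2\le\int|W|^2dy=256/231$. This gives

$$
\operatorname{Im}Z\ge\frac{512}{315}-\frac15\sqrt{\frac{256}{231}\cdot\frac{12}5}>1.299.
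$$

*Combining the estimates.* Equations (7) and (19) now yield

$$
S-\kappa E>(0.519-0.199)\,\tilde\delta-30.84,
$$

which is positive for all $\tilde\delta\ge100$. The flat interface is therefore unstable whenever $m_{\rm b}^2\delta\ge100$, so fingering does not require curvature. Together with Eq. (14),

$$
\boxed{\ 1\le m_{\rm b}^2\,\delta_{\rm c}\le100\qquad\text{for all }J>1/4.\ }\tag{20}
$$

The threshold diverges like $(4J-1)^{-1}$ at the critical point, where $m_{\rm b}^2\simeq3(4J-1)$. It remains bounded and larger than one as $J\to\infty$. For comparison, $m_{\rm b}^2\approx0.79$ at $J=0.4$, so the droplet threshold reported in Ref. [9] corresponds to $m_{\rm b}^2\delta_{\rm c}\approx5$.

### 4.3 Growth rate, finger number and rotation

We return to the units of Eq. (4). With $\partial_\parallel=r^{-1}\partial_\theta$ and $\boldsymbol\Sigma=\hat{\boldsymbol r}\hat{\boldsymbol\theta}^{\rm T}+\hat{\boldsymbol\theta}\hat{\boldsymbol r}^{\rm T}$, the operator can be written as

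$$
\hat{\mathcal L}u=\nabla\cdot(M\nabla\hat Hu)-\delta\,\nabla\cdot(\phi^2\boldsymbol\Sigma\nabla u)+4\delta\phi\phi'\,\partial_\parallel u.\tag{21}
$$

The eigenvalues of $\boldsymbol\Sigma$ are $\pm1$. Inside the interface, the chiral current thus acts as a negative diffusivity $-\delta\phi^2$ along a direction at $45^\circ$ to the normal. A wave of large wavenumber $q$ in that direction has the local growth rate $\delta\phi^2q^2-Mq^4$. Its maximum over $q$ is $\delta^2g(r)$, where

$$
g(r)\equiv\frac{\phi^4}{4M}=\frac{m_0'^4}{2(1-m_0^2)}.
$$

Appendix C proves that this local picture is asymptotically exact. For every droplet and for the flat interface, the largest growth rate over all modes is

$$
\boxed{\ \sup\operatorname{Re}\sigma=\delta^2\max_rg(r)+O(\delta^{7/4}),\qquad\delta\to\infty.\ }\tag{22}
$$

In particular, every droplet at every $J>1/4$ is unstable for all sufficiently large $\delta$.

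Suppose that $g$ attains its maximum at a single radius $r_*$. Then any modes whose growth rate attains Eq. (22) to leading order satisfy

$$
\frac n{\sqrt\delta}\to\frac{r\phi}{2\sqrt M}\bigg|_{r_*},\qquad-\frac{\operatorname{Im}\sigma}{n\delta}\to-\frac{2\phi\phi'}r\bigg|_{r_*}.\tag{23}
$$

The number of fingers grows as $\sqrt\delta$. To leading order, their angular velocity $-\operatorname{Im}\sigma/n$ is that of the flow $\delta\,\boldsymbol\varepsilon\nabla|\nabla m_0|^2$ at $r_*$. This is the flow that appears when the chiral term is written as an advection term [9].

For the flat interface, Eq. (18) shows that $g$ has its only maximum at $x=0$. With $\Delta f=f(0)-f(m_{\rm b})$, we obtain

$$
\sup\operatorname{Re}\sigma\simeq2(\delta\,\Delta f/J)^2,\qquad k^2\simeq\delta\,\Delta f/J.
$$

These laws are not accurate near onset. At $J=0.4$ and $\delta=6.6$ they would put about 16 fingers on a circle of radius 10, whereas Ref. [9] finds 9.

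## 5 Anisotropic couplings

We now allow $J_x\ne J_y$, both positive, and either sign of $\delta$. A flat interface with normal $(\cos\vartheta,\sin\vartheta)$ has

$$
J_\vartheta\phi^2=2[f(m_0)-f(m_{\rm b})],\qquad J_\vartheta=J_x\cos^2\vartheta+J_y\sin^2\vartheta.
$$

Its total edge current $J\delta\int\phi^3dx$ is proportional to $1/J_\vartheta$. The current therefore depends on orientation, although the chiral term in Eq. (1) is isotropic. This is the situation in which the thin-interface argument of Ref. [8] predicts a growth rate of order $k^2$.

Appendix D constructs the corresponding eigenvalue for the diffuse interface. Define

$$
\zeta_0=\frac{\delta\,(J_x-J_y)\sin2\vartheta}{m_{\rm b}J_\vartheta^2}\int_{-m_{\rm b}}^{m_{\rm b}}[f(m)-f(m_{\rm b})]\,dm.
$$

Whenever $\zeta_0>0$, there is an eigenvalue

$$
\sigma=\zeta_0k^2+O(k^{5/2}),\qquad k\to0^+.\tag{24}
$$

For $J_x\ne J_y$ and $\delta\neq0$, half of all orientations have $\zeta_0>0$. Combined with Eq. (14), this settles the microscopic range: **for $0<|\delta|\le1$, all flat interfaces are linearly stable if and only if $J_x=J_y$.**

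## 6 Conclusion

We have proved that chiral fingering occurs for every droplet and for the flat interface of Eq. (1). At strong driving it is caused by negative diffusion within the interfacial layer, which fixes the growth rate, number and rotation of the fingers (Eqs. (22) and (23)).

The flat-interface threshold is set by $m_{\rm b}^2\delta$, up to constants independent of temperature (Eq. (20)). With isotropic couplings, flat interfaces and large droplets cannot reach their threshold at any admissible bias (Eqs. (14) and (15)). With anisotropic couplings, a different, long-wave instability appears at arbitrarily weak bias (Eq. (24)).

Some questions remain open. The constants in Eq. (20) are not optimized. For droplets outside the large-droplet regime, we have not excluded a threshold between the first bound in Eq. (15) and $\delta=1$. Finally, our results concern linear shape perturbations of the continuum equation in the infinite plane. They do not exclude finite-amplitude rotating states below threshold, and they do not cover the lattice dynamics, which has its own anisotropy.

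## Appendix A: Estimates for droplets

*Radius.* The function $v=m_0-m_{\rm u}$ is positive for $r<R$ and vanishes at $r=R$. Since $h'>-4$, it satisfies $-\nabla^2v\le4v$ in this disk. The lowest Dirichlet eigenvalue $(2.404\ldots/R)^2$ is therefore at most $4$, so $R>1.2$.

*Kernel.* On $(0,R]$ we have $(r\phi)'=-rh(m_0)\ge0$, so $\chi\equiv r\phi'/\phi\ge-1$. By Eq. (9), the function $X=rw_-'-w_-$ obeys

$$
rX'=(2\chi-1)X+(N^2+2\chi-1)w_-.
$$

The last term is nonnegative because $N^2\ge3$. Near the origin $w_-\propto r^{n+1}$, so $X>0$ there. Hence $X$ stays positive, and $w_-/r$ increases on $(0,R]$.

For $s<R$, put $t=\min\{r,R\}$. The monotonicity of $w_-/r$ and $\psi_-$ gives $Q(s,r)\le(r/t)Q_0(t,r)$. For $s\ge R$ we have $Q\le(r/R)Q_0$. In both cases Eq. (12) yields

$$
Q(s,r)\le1+(r-R)_+/R.\tag{A1}
$$

Let $z=m_0(t)$. Since $(m-m_\infty)/(1+m)$ increases with $m$,

$$
\int_t^\infty(r-R)_+\phi\,dr=\int_R^\infty(\min\{m_0,z\}-m_\infty)\,dr\le(1+z)\,\ell,\qquad\ell\equiv\int_R^\infty\frac{m_0-m_\infty}{1+m_0}\,dr.
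$$

Inserting Eq. (A1) into the definition of $\Gamma$ gives

$$
\Gamma\le(1-z)(1+z)(1+\ell/R)=2M(1+\ell/R).
$$

*Tail length.* We show that $\ell<4.6$. Put $a=1+m_\infty$, $b=1+m_{\rm u}$ and $p=1+m$, with $0<a\le p\le b<1$. Define

$$
I_2=\int_0^\infty\frac{d\xi}{(a+\xi)(b+\xi)},\qquad I_3=\int_0^\infty\frac{d\xi}{(a+\xi)(b+\xi)(p+\xi)}.
$$

Let $\tilde I_2,\tilde I_3$ be the same integrals with $a,b,p$ replaced by $2-a,2-b,2-p$. Taking divided differences of $2\operatorname{arctanh}m=\ln p-\ln(2-p)$, we obtain

$$
8J=I_2+\tilde I_2,\qquad h=(p-a)(b-p)\,\Theta(p),\qquad\Theta=4\,\frac{I_3-\tilde I_3}{I_2+\tilde I_2}.
$$

In particular, $\Theta$ decreases with $p$.

The measure in $I_2$ is invariant under $\xi\to ab/\xi$, and $(c+\xi)^{-1}+(c+c^2/\xi)^{-1}=1/c$ for all $c>0$. The choice $c=\sqrt{pb}$ satisfies $p\le c$ and $ab\le c^2$, and gives $I_3\ge I_2/(2\sqrt{pb})$. The same argument with $c=1$ and reversed inequalities gives $\tilde I_3\le\tilde I_2/2\le\tilde I_2/(2\sqrt{pb})$.

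The ratio $(I_2-\tilde I_2)/(I_2+\tilde I_2)$ is the mean of $|m|$ over $(m_\infty,m_{\rm u})$ with weight $1/(1-m^2)$. This weight increases with $|m|$, so the ratio is at least $1-(a+b)/2\ge(b-a)/(2b)$. Altogether,

$$
\Theta(p)\ge(b-a)\,b^{-3/2}p^{-1/2}.
$$

Write $p=a+\alpha(b-a)$, so that $p\ge\alpha b$. Equation (3) and the monotonicity of $\Theta$ give

$$
\phi^2\ge2U\ge\Theta(p)(p-a)^2(b-a)(1-2\alpha/3).
$$

Therefore

$$
\ell=\int_a^b\frac{p-a}{p\,\phi}\,dp\le\int_0^1\frac{\alpha^{-3/4}\,d\alpha}{\sqrt{1-2\alpha/3}}\le\int_0^1\alpha^{-3/4}(1+0.74\,\alpha)\,d\alpha<4.6.
$$

*Large droplets.* Fix $J$, let $\mu_*\to0$, and regard $r$ and $\phi$ as functions of $m$. Then $m_\infty\to-m_{\rm b}$ and $U\to[f-f(m_{\rm b})]/J$ uniformly. Since $U(m_{\rm c})<0$ and $m_{\rm c}>m_{\rm u}$, we have $m_{\rm c}\to m_{\rm b}$ and $\int(\phi/r)\,dm=-U(m_{\rm c})\to0$.

By Eq. (3), $\phi(m)$ converges uniformly to the flat profile. For fixed $|m|<m_{\rm b}$, the difference $r(m)-R$ thus stays bounded. It follows that $R\to\infty$ and $r(m)/R\to1$.

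The density of $P$ with respect to $dm$ is proportional to $R\phi/r$. We check that this function is uniformly bounded. Let $m_{\rm s}$ be the positive zero of $f''$.

- For $m\le m_{\rm s}$, we have $r\ge R-O(1)$ and $\phi$ is bounded.
- For $m>m_{\rm s}$, the function $-h(m_0(r))$ increases with $r$. So does $\phi/r=-\int_0^1\xi\,h(m_0(\xi r))\,d\xi$, which is therefore at most its value at $m_{\rm s}$.

By bounded convergence, $P$ tends to its flat counterpart. Equations (12) and (A1) give

$$
Q\le\min\Big\{1,\frac rs\big(1-P([s,r])\big)\Big\}+\frac{(r-R)_+}R.
$$

The second term contributes $O(1/R)$ to $\Gamma$. The first is independent of $n$ and converges boundedly, as a function of the two magnetizations, to the flat bound (12). Equation (13) therefore holds up to an error $o(1)$ that is uniform in $t$ and $n$. Since $M$ stays bounded away from zero, $\Gamma\le[m_{\rm b}^2+o(1)]M$.

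## Appendix B: Proof of the instability criterion

For any matrix $\mathsf T$, with Hermitian parts $\operatorname{Re}\mathsf T$ and $\operatorname{Im}\mathsf T$,

$$
\max\operatorname{Re}\operatorname{spec}\mathsf T\ge\max\operatorname{spec}(\operatorname{Re}\mathsf T)-\|\operatorname{Im}\mathsf T\|_{\rm HS}.\tag{B1}
$$

Indeed, in Schur triangular form the off-diagonal parts of $\operatorname{Re}\mathsf T$ and $\operatorname{Im}\mathsf T$ have the same Hilbert–Schmidt norm (cf. Ref. [10]).

The Cauchy–Schwarz inequality gives $|nZ|\le C\sqrt{DE}$, and hence

$$
S\le-D/2+C\delta^2E.\tag{B2}
$$

Choose increasing finite-dimensional spaces whose union is dense in the norm $\|\cdot\|_3$. On the $j$th space, represent $S$ and $K$ by Hermitian matrices $\mathsf S,\mathsf K$ in an $E$-orthonormal basis. The largest eigenvalue $\lambda_j$ of $\mathsf S$ tends to $\lambda$.

Put $\mathsf P=(\Lambda-\mathsf S)^{-1/2}$ and $\mathsf B=\mathsf{PKP}$, so that $\|\mathsf B\|_{\rm HS}\le\rho$. The matrix $\mathsf T=(\Lambda-\mathsf S-i\mathsf K)^{-1}$ has

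$$
\operatorname{Re}\mathsf T=\mathsf P(1+\mathsf B^2)^{-1}\mathsf P\ge(1-\rho^2)\mathsf P^2,\qquad\operatorname{Im}\mathsf T=\mathsf{PB}(1+\mathsf B^2)^{-1}\mathsf P.
$$

By Eq. (B1), $\mathsf T$ has an eigenvalue of modulus at least $(1-\rho-\rho^2)/(\Lambda-\lambda_j)$. Thus $\mathsf S+i\mathsf K$ has an eigenvalue with

$$
|\Lambda-\sigma_j|\le\frac{\Lambda-\lambda_j}{1-\rho-\rho^2}.
$$

Along a subsequence, $\sigma_j$ converges to a number $\sigma$ that obeys Eq. (16).

Normalize the eigenvectors by $E(u_j)=1$. Then $S(u_j)=\operatorname{Re}\sigma_j$, and Eq. (B2) bounds $\|u_j\|_3$. Let $u$ be a weak limit point. If $u$ were zero, Rellich's theorem and the decay of $\phi$ would give $Z(u_j)\to0$. This would imply $\operatorname{Re}\sigma\le0$, contrary to assumption.

Hence $u\ne0$. Passing to the limit in the matrix equations gives $\langle\hat Hv,(\hat{\mathcal L}-\sigma)u\rangle=0$ in the weak sense, for all $v$ with $\|v\|_3<\infty$. Since $\hat H$ is invertible, $u$ is a weak eigenfunction, and it is smooth by elliptic regularity.

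## Appendix C: Strong-driving asymptotics

Let $r_*$ be a maximizer of $g$, let $g_*=g(r_*)$, and set $k_*^2=\delta\phi^2/(4M)$ evaluated at $r_*$. Constants may depend on the steady state.

*Lower bound.* Take $n$ to be the integer nearest to $k_*r_*$, or $k=k_*$ in the flat case. Let $u=\chi(\delta^{1/4}(r-r_*))\,e^{ik_*r}$, where $\chi$ is a fixed smooth bump function. Freezing the coefficients and dropping derivatives of $\chi$ causes relative errors $O(\delta^{-1/4})$. Therefore

$$
\lambda\ge S/E=\big[2\delta\phi^2k_*^2-4Mk_*^4\big]_{r_*}+O(\delta^{7/4})=g_*\delta^2+O(\delta^{7/4}).
$$

By Eq. (B2), we can choose $\Lambda=O(\delta^2)$ such that $\Lambda E-S\ge(D+\delta^2E)/2$. On the unit ball of this form, $\|u\|_1\le C/\delta$ and $\|u\|_3\le C$. Interpolation gives $\|u\|_2\le C\delta^{-1/2}$. Integrating $\partial_r|\nabla u|^2$ from $r$ to infinity then yields the pointwise bound

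$$
r|\nabla u|^2\le C\|u\|_1\|u\|_2\le C\delta^{-3/2}.
$$

By Bessel's inequality, every orthonormal family also satisfies $\sum_jr|\nabla u_j|^2\le C\delta^{-3/2}$.

Since $n=O(\sqrt\delta)$, Eq. (8) implies

$$
|K(u)|\le C\delta^{3/2}\int e^{-c|r|}|\nabla u|^2\,r\,dr
$$

for some $c>0$. With respect to $\Lambda E-S$, the form $K$ thus has operator norm $O(\delta^{-1/2})$ and trace norm $O(1)$. Their product bounds $\rho^2$, so $\rho=O(\delta^{-1/4})$. Equation (16) now gives an eigenvalue with $\operatorname{Re}\sigma\ge g_*\delta^2-O(\delta^{7/4})$.

*Upper bound.* Let $u$ be an eigenfunction of any mode, with $\|u\|=1$ and $\operatorname{Re}\sigma>0$. All remaining integrals in this appendix use the measure $r\,dr$. Equation (21) gives

$$
\operatorname{Re}\sigma=-\int M|\nabla^2u|^2+\delta\int\phi^2\big(|\nabla u|^2-|\partial_ru-\partial_\parallel u|^2\big)+O(\|u\|_1\|u\|_2).
$$

Together with $\|u\|_1^2\le C\|u\|_2$, this forces $\|u\|_2=O(\delta)$ and $\|u\|_1=O(\sqrt\delta)$. We integrate $\phi^2|\nabla u|^2$ by parts and complete the square:

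$$
\operatorname{Re}\sigma=\delta^2\int g|u|^2-\int M\Big|\nabla^2u+\frac{\delta\phi^2}{2M}u\Big|^2-\delta\int\phi^2|\partial_ru-\partial_\parallel u|^2+O(\delta^{3/2}).\tag{C1}
$$

Hence $\operatorname{Re}\sigma\le g_*\delta^2+O(\delta^{3/2})$, which completes the proof of Eq. (22).

*Mode selection.* Suppose that $r_*$ is unique and $\operatorname{Re}\sigma/\delta^2\to g_*$. By Eq. (C1), $|u|^2$ concentrates at $r_*$, and both negative terms are $o(\delta^2)$.

For any bounded $\chi(r)$ with bounded derivative, the smallness of the first negative term gives

$$
\int\chi|\nabla u|^2=-\operatorname{Re}\int\chi\bar u\nabla^2u+O(\sqrt\delta)=2k_*^2\chi(r_*)+o(\delta).
$$

The smallness of the second then shows that $\int\chi|\partial_ru|^2$ and $\int\chi|\partial_\parallel u|^2$ each equal $k_*^2\chi(r_*)+o(\delta)$. Since $\partial_\parallel u=inu/r$, choosing $\chi$ supported near $r_*$ gives $n/(k_*r_*)\to1$. Finally, Eq. (8) yields

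$$
\frac{\operatorname{Im}\sigma}{n\delta}=\frac K{n\delta E}\to\Big[\frac{\phi^2}{r^2}+\Big(\frac{\phi^2}r\Big)'\Big]_{r_*}=\frac{2\phi\phi'}r\bigg|_{r_*}.
$$

This proves Eq. (23).

## Appendix D: The long-wave eigenvalue

Rotate the axes so that $x$ is normal to the interface, and define

$$
\beta=\frac{(J_y-J_x)\sin2\vartheta}{2J_\vartheta},\qquad\gamma=\frac{J_xJ_y}{JJ_\vartheta},\qquad\hat H_0=\frac{-J_\vartheta\partial_x^2+f''(m_0)}J.
$$

For a perturbation $v(x)e^{ik(y-\beta x)}$, Eq. (1) linearizes to $\sigma v=-\hat A(\hat H_0+\gamma k^2)v+\hat Cv$, where

$$
\hat A=-(\partial_x-i\beta k)M(\partial_x-i\beta k)+k^2M,\qquad\hat Cv=-2i\delta k(\phi^2v'-\phi\phi'v)-2\delta\beta k^2\phi^2v.
$$

The operator $\hat H_0$ is nonnegative, with a simple isolated zero eigenvalue and eigenfunction $\phi$. On the orthogonal complement of $\phi$, the inverse $\hat G=(\hat H_0+\gamma k^2)^{-1}$ is therefore positive and bounded uniformly in $k$.

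We set $\sigma=k^2\zeta$ with $|\zeta-\zeta_0|\le\zeta_0/2$, and $v=\phi+k^2\hat G\eta$ with $\eta\perp\phi$. The eigenvalue problem becomes

$$
(\hat A+k^2\zeta\hat G-\hat C\hat G)\eta=-\gamma\hat A\phi-2\delta\beta\phi^3-\tilde\zeta\phi,\tag{D1}
$$

together with $\tilde\zeta=\zeta$. We first solve Eq. (D1) with $\tilde\zeta$ as a free multiplier.

*Basic estimates.* Let $[\eta]^2=\|\eta'\|^2+k^2\|\eta\|^2$. Then $\|\eta\|_\infty\le k^{-1/2}[\eta]$. For $\eta\perp\phi$ we also have $|\eta(x)|\le C(1+|x|)^{1/2}[\eta]$.

Moreover, $\hat G\eta$ and its derivative are bounded by $C\|\eta\|_\infty$. To see this, let $v_0$ be defined like $\hat G\eta$, but with $f''(m_0)$ replaced by $f''(m_{\rm b})$. The bound holds for $v_0$ because its Green function is exponential. The difference $v_1=\hat G\eta-v_0$ satisfies

$$
\|(\hat H_0+\gamma k^2)v_1\|+|\langle\phi,v_1\rangle|\le C\|\eta\|_\infty,
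$$

and hence $\|v_1\|_2\le C\|\eta\|_\infty$. It follows that

$$
|\hat C\hat G\eta(x)|\le C\sqrt k\,\phi(x)\,[\eta].\tag{D2}
$$

*Solution of Eq. (D1).* We have $\langle\eta,\hat A\eta\rangle\ge c[\eta]^2$ and $\operatorname{Re}\zeta\,\langle\eta,\hat G\eta\rangle\ge0$. By Eq. (D2), for small $k$ the left-hand side of Eq. (D1) defines a uniformly bounded and coercive form on $\{\eta\perp\phi\}$. The right-hand side is a uniformly bounded functional on this space. The Lax–Milgram theorem gives a unique solution $(\eta,\tilde\zeta)$, analytic in $\zeta$, with $[\eta]\le C$.

*The multiplier.* We test Eq. (D1) with $e_k=e^{-k|x|}$, for which $[e_k]^2=2k$. All terms containing $\hat A$ or $\hat G$ contribute $O(\sqrt k)$. Uniformly in $\zeta$, we find

$$
\tilde\zeta=-\frac{2\delta\beta\int\phi^3dx}{\int\phi\,dx}+O(\sqrt k)=\zeta_0+O(\sqrt k).
$$

By Rouché's theorem, $\tilde\zeta(\zeta)=\zeta$ has a solution $\zeta=\zeta_0+O(\sqrt k)$. The corresponding $v$ is nonzero because $\langle\phi,v\rangle=\|\phi\|^2$. This proves Eq. (24).
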